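\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\NN}{\mathcal{N}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fz}{\mathfrak{z}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\numberwithin{equation}{section}

\begin{document}

\title{A Direct Globalization of Locally Compact Local Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using only Haar measure, the Peter--Weyl theorem and classical Lie theory, we prove that a locally compact local group agrees near its identity with the product of a compact group and a Lie group.
\end{abstract}
\maketitle

\section{Introduction}

\noindent
By a \emph{local group} we mean a Hausdorff space $G$ with a distinguished point $1$, a continuous inversion defined on all of $G$, and a continuous product defined on an open subset of $G\times G$, subject to three rules:
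\begin{enumerate}
\item $1x$ and $x1$ exist and equal $x$;
\item $xx^{-1}$ and $x^{-1}x$ exist and equal $1$;
\item when $xy$ and $yz$ exist, $(xy)z$ exists if and only if $x(yz)$ does, and the two are then equal.
\end{enumerate}
Throughout, $G$ is a local group, and a ``neighborhood'' is a neighborhood of the identity. An open neighborhood $U=U^{-1}$ becomes a local group $G|U$, a \emph{restriction} of $G$, if we keep just the products whose factors and value lie in $U$. An \emph{isomorphism} is a homeomorphism that preserves products in both directions, and local groups with isomorphic restrictions are \emph{locally isomorphic}.

It is an old problem to decide which local groups share a restriction with a topological group. Van den Dries and Goldbring \cite{DG} showed that all locally compact ones do. We give a simpler proof of their theorem, which also exhibits the group.

\begin{thm}\label{main}
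A locally compact local group is locally isomorphic to $N\times L$ for some compact group $N$ and some Lie group $L$. In particular, it has a restriction in common with a Hausdorff topological group.
\end{thm}

\noindent
The analytic case is Lie's third theorem, in the global form due to Cartan \cite{Cart}. Local compactness cannot be dropped \cite{EK}. The proof in \cite{DG}, the only earlier one known to us, rests on two substantial results. One is Goldbring's solution of the local fifth problem of Hilbert, which occupies the long paper \cite{Gold}. The other is an extension theorem of \'Swierczkowski \cite[Theorem~3.1]{DG}, applied by way of the Hurewicz theorem and the vanishing of $\pi_2$ for Lie groups. We assume none of these. One maximization in Hilbert space controls the small subgroups of $G$, an ordinary differential equation gives Lie quotients, and linear algebra replaces the extension theorem.

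Besides basic analysis and topology, we use the Peter--Weyl theorem (the continuous finite-dimensional unitary representations of a compact group separate its points) and the following classical Lie theory. A local group whose operations are analytic in a chart at $1$ is locally isomorphic to a Lie group. Germs of continuous local homomorphisms between Lie groups correspond bijectively to homomorphisms of their Lie algebras. A compact group of matrices is a Lie group, and its Lie algebra is the direct sum of its center and its derived algebra.

\medskip\noindent
Several ideas are borrowed. The convolution estimates and the passage to Corollary~\ref{normal} go back to Gleason \cite{Gl} and Yamabe \cite{Ya}; compare \cite[Proposition~4.1]{DG}. The idea of a vector that reproduces itself as a weighted average of translates of a bump function is taken from an announcement of Jing and Tran on approximate groups \cite{JT}. They sketch how it leads, through a weighted Peter--Weyl theorem, to an inequality like \eqref{quad}. Here we obtain such a vector as a maximizer and put it straight into Gleason's estimate. Section~\ref{lie} condenses Tao's treatment of Gleason metrics and $C^{1,1}$ local groups \cite{Tao}, with a tangent space in the manner of Hirschfeld \cite{Hi} and \cite{Gold}. For groups, the product decomposition is Iwasawa's local splitting theorem (\cite{Iw}, and \cite[Theorem~4.4]{HK} in general), which Hofmann and Morris \cite{HM} also approach through Lie algebras. Thus only the proof of Theorem~\ref{main} is new.

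\section{Convolution and small subgroups}\label{conv}

\noindent
For the rest of the paper $G$ is locally compact. Fix a symmetric open neighborhood $O$ with compact closure, so small that products of at most ten elements of $\overline O$ exist and do not depend on the bracketing. Fix also a compact symmetric neighborhood $K$ with $K^{10}\subseteq O$. Longer products are formed from left to right, and only when all factors and partial products lie in $K$. The usual rules for them follow by induction on the length. For $V\subseteq K$ and $n\ge1$ put
$$V[n]:=\{g:\ g,g^2,\dots,g^n\in V\}.$$

The usual construction of Haar measure works on $O$. For compact $C\subseteq\overline O$ and a neighborhood $W$, let $(C:W)$ be the largest size of a subset of $C$ in which $x^{-1}y\notin W$ whenever $x\ne y$. Take the limit of $(C:W)/(\overline O:W)$ along an ultrafilter on which $W$ shrinks to $1$. As a function of $C$ it is monotone, subadditive, additive on disjoint sets, left invariant, and positive when $C$ has interior points. It therefore induces a Radon measure on $O$ \cite[\S\S53--54]{Ha}, of mass at most $1$, positive on nonempty open sets, and invariant under left translations within $O$.

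Functions are real valued and vanish outside $O$. We say that $f$ \emph{lives on} $X$ if it vanishes outside $X$. We write $\|f\|$ for the supremum norm, $\|f\|_2$ for the $L^2$ norm, and $(gf)(x):=f(g^{-1}x)$ for $g,x\in O$. For $f\in L^2(O)$ and continuous $\eta$ living on $K$, put
$$(f\star\eta)(x):=\langle f,x\eta\rangle=\int f(y)\,\eta(x^{-1}y)\,dy\qquad(x\in O).$$
This is continuous on $O$, and it lives on $XY^{-1}$ if $f$ lives on $X$ and $\eta$ on $Y$. If $f$ lives on $K^2$ and $g\in K$, then $g(f\star\eta)=(gf)\star\eta$, and for bounded $f$,
\begin{equation}\label{smooth}
\|(g-1)(f\star\eta)\|\ \le\ \|f\|\,\sup_{x\in K^4}\|(x^{-1}gx-1)\eta\|.
\end{equation}
Indeed, the function on the left lives on $K^4$, where its value at $x$ is $\langle f,g^{-1}x\eta-x\eta\rangle$.

\begin{prop}\label{bump}
For every neighborhood $U$ there are a continuous $\psi\colon G\to[0,1]$ living on $U$, with $\psi(1)>0$, and an open neighborhood $V\subseteq K$ such that
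$$\|(g-1)\psi\|\le 1/n\qquad\text{for all $n\ge1$ and $g\in V[n]$.}$$
\end{prop}

\begin{proof}
Take a compact symmetric neighborhood $W$ with $W^8\subseteq U\cap K$, and a continuous $\eta$ living on $W$ with $\eta(x^{-1})=\eta(x)$ and $\|\eta\|_2=1$. The operator $Rv:=v\star\eta$ on $L^2(O)$ is compact and self-adjoint, since its kernel is continuous and symmetric on $\overline O\times\overline O$. Put
$$\psi_v:=\max(Rv-\tfrac34,\,0),\qquad J(v):=\|\psi_v\|_2^2 .$$
Suppose that $v$ lives on $K$, $\|v\|_2\le1$ and $\psi_v(1)>0$. Then $\psi_v$ lives on $W^2$. For if $\psi_v(x)>0$, then
$$\|\eta+x\eta\|_2\ \ge\ \langle v,\eta+x\eta\rangle\ >\ \tfrac32\ >\ \sqrt2,$$
so the unit vectors $\eta$ and $x\eta$ are not orthogonal, and $W$ meets $xW$.

By weak compactness, $J$ attains a maximum on the closed unit ball of $L^2(W^3)$, say at $u$. The maximum is positive because $(R\eta)(1)=1$, so $\psi_u(a)>0$ for some $a\in W^4$. Then $\psi_{a^{-1}u}=a^{-1}\psi_u$ is positive at $1$ and hence lives on $W^2$. Let $v$ equal $a^{-1}u$ on $W^3$ and $0$ elsewhere. Since $\psi_v=a^{-1}\psi_u$ on $W^2$, this $v$ is also a maximizer. Moreover $\psi:=\psi_v$ is positive at $1$, lives on $W^2$, and is at most $1$.

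The gradient of $J$ at $v$ is $2R\psi$. It lies in $L^2(W^3)$, and it is nonzero because $\langle R\psi,v\rangle=\langle\psi,Rv\rangle>0$. Maximality therefore gives
$$v=c\,R\psi\qquad\text{for some }c>0.$$
Let $g\in K$. The definition of $\psi$ and the Cauchy--Schwarz inequality give
$$\|(g-1)\psi\|\le\|R(g-1)v\|\le\|(g-1)v\|_2 .$$
On the other hand $(g-1)v=c\,((g-1)\psi)\star\eta$. By \eqref{smooth} and the uniform continuity of $\eta$, there is an open neighborhood $V\subseteq K$, independent of $g$, such that
$$\|(h-1)(g-1)v\|_2\le\tfrac12\|(g-1)\psi\|\le\tfrac12\|(g-1)v\|_2\qquad(h\in V).$$
For $g\in V[n]$, apply to $v$ the identity
$$n(g-1)=(g^n-1)-\sum_{i=1}^{n-1}(g^i-1)(g-1).$$
We get $n\|(g-1)v\|_2\le2+\frac n2\|(g-1)v\|_2$, so $\|(g-1)\psi\|\le4/n$. Thus $\psi/4$ is as required.
\end{proof}

\noindent
A \emph{subgroup} of $G$ is a symmetric subset containing $1$ in which any two elements have a product, again in the subset. We say that $G$ has NSS if $\{1\}$ is the only subgroup inside some neighborhood. Suppose a compact subgroup $N$ is normalized by every element of a symmetric open neighborhood $W$, with $WN\subseteq K$. Then the cosets of $N$ in $G|WN$, with the quotient topology, form a locally compact local group, and the projection onto it is continuous and open. Shrinking $W$ only restricts this local group, so we denote it by $G/N$.

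\begin{cor}\label{normal}
There are a compact subgroup $H$ of $G$ and a downward directed family $\NN$ of closed normal subgroups of $H$, with intersection $\{1\}$, such that for every $N\in\NN$ the group $H/N$ is a compact matrix group, $N$ is normalized by a neighborhood in $G$, and $G/N$ has NSS.
\end{cor}

\begin{proof}
Apply Proposition~\ref{bump} with $U^2\subseteq K$, and put $H:=\{g\in K:\ g\psi=\psi\}$. For $g\in H$ we have $\psi(g)=\psi(1)>0$, so $H\subseteq U$. Hence $H$ is a compact subgroup. It contains every subgroup inside $V$, because such a subgroup lies in all the sets $V[n]$.

Let $\NN$ consist of those kernels of continuous finite-dimensional unitary representations of $H$ that are contained in $V$. By Peter--Weyl and compactness, $\NN$ is nonempty and directed, with intersection $\{1\}$. Let $N=\ker\rho\in\NN$, and put
$$P:=V\setminus\{h\in H:\ \|\rho(h)-I\|_{\mathrm{op}}\ge1\},$$
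an open set containing $N$. Every subgroup inside $P$ lies in $N$, since a unitary matrix other than $I$ has a power at distance at least $1$ from $I$. Take a symmetric open neighborhood $W$ with $WNW\subseteq P$. For $g\in W$ the subgroup $gNg^{-1}$ lies in $P$, hence in $N$, so $W$ normalizes $N$. A subgroup of $WN/N$ pulls back to a subgroup inside $P$, and is therefore trivial.
\end{proof}

\section{A theorem of Goldbring}\label{lie}

\noindent
The next result was first proved in \cite[\S8]{Gold}. We derive it from Proposition~\ref{bump}.

\begin{thm}\label{nss}
If $G$ has NSS, then $G$ is locally isomorphic to a Lie group.
\end{thm}

\noindent
In this section $K$ is chosen so small that it contains no nontrivial subgroup. Given a continuous $\varphi$ living on $K$ with $\varphi(1)>0$, write
$$b(g):=(g-1)\varphi,\qquad |g|:=\|b(g)\|\qquad(g\in K^2).$$
The map $b$ is continuous, with values in the Banach space $E$ of continuous functions living on $K^3$. For $g,h\in K$ we have $|g^{-1}|=|g|$ and $|gh|\le|g|+|h|$. If $|g|<\varphi(1)$, then $\varphi(g)\ne0$, so $g\in K$. By induction, for $g_1,\dots,g_n\in K$,
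\begin{equation}\label{stay}
|g_1|+\dots+|g_n|<\varphi(1)\ \Longrightarrow\ g_1\cdots g_i\in K\text{ for all }i\le n.
\end{equation}
The compact sets $K[n]$ decrease to $\{1\}$, so $|g|=0$ only for $g=1$. Hence
$$d(g,h):=\|b(g)-b(h)\|=|g^{-1}h|$$
is a metric on the compact set $K$ that induces its topology.

\begin{lemma}
We can choose $\varphi$ so that for all $g,h\in K$,
\begin{equation}\label{quad}
\|b(gh)-b(g)-b(h)\|=\|(g-1)b(h)\|\le|g|\,|h|.
\end{equation}
\end{lemma}

\begin{proof}
Take $\psi$ and $V$ from Proposition~\ref{bump}, for a symmetric $U$ with $U^2\subseteq K$, and put $\varphi:=\psi\star\psi$. By compactness there is an $m$ with $x^{-1}K[m]x\subseteq V$ for all $x\in K^4$. Let $1\ne g\in K$ and $x\in K^4$, and let $n\ge0$ be the largest integer with $mn|g|<\varphi(1)$. If $n\ge1$, then $g,\dots,g^n\in K[m]$ by \eqref{stay}, so $x^{-1}gx\in V[n]$. Thus in all cases
$$\|(x^{-1}gx-1)\psi\|\le\frac2{n+1}\le C|g|,\qquad C:=\frac{2m}{\varphi(1)}.$$
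Now \eqref{smooth}, with $f=(h-1)\psi$ and $\eta=\psi$, gives $\|(g-1)b(h)\|\le C^2|g||h|$. Replace $\varphi$ by $C^2\varphi$.
\end{proof}

\noindent
Fix this $\varphi$. Below, ``small'' means of size less than a suitable positive constant, and \eqref{stay} justifies all the products that we form. If $\sum|g_i|$ is small, then \eqref{quad} gives by induction
\begin{equation}\label{sum}
\Big\|b(g_1\cdots g_n)-\sum b(g_i)\Big\|\le\Big(\sum|g_i|\Big)^2 .
\end{equation}
For small $y,g$ and $g':=ygy^{-1}$, apply \eqref{quad} to both sides of $g'y=yg$. We get $\|b(g')-b(g)\|\le|y|(|g|+|g'|)$, and so, as $|y|\le\frac13$,
\begin{equation}\label{conj}
|ygy^{-1}|\le2|g|,\qquad\|b(ygy^{-1})-b(g)\|\le3|y||g|.
\end{equation}
In particular, conjugation and right translation by $y$ at most double distances near $1$. If $n|g|$ and $n|h|$ are small, then
\begin{equation}\label{pow}
g^{-n}h^n=u_{n-1}\cdots u_0\ \text{ with }u_k:=g^{-k}(g^{-1}h)g^k,
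\end{equation}
and therefore $d(g^n,h^n)\le2n\,d(g,h)$.

\begin{proof}[Proof of Theorem~\ref{nss}]
Limits of sequences are taken along a fixed free ultrafilter on the positive integers.

\smallskip\noindent
\emph{The tangent space.} By \eqref{quad} the functions $b(g)/|g|$, for $1\ne g\in K$, are equicontinuous. By Arzel\`a--Ascoli they lie in a compact set $S\subseteq E$. So $\lim\lambda_nb(g_n)$ exists whenever $\lambda_n|g_n|$ is bounded. Say that $(g_n)$ \emph{represents} $v$ if $v=\lim n\,b(g_n)$, and let $T\subseteq E$ be the set of vectors so represented. If $(g_n)$ and $(h_n)$ represent $v$ and $w$, then $(g_nh_n)$ represents $v+w$.

Suppose that $\lambda_n\to\infty$ and $v=\lim\lambda_nb(g_n)$. For small $|t|\,\|v\|$ the limit $X(t):=\lim g_n^{\lfloor t\lambda_n\rfloor}$ exists in $K$, and
$$X(s+t)=X(s)X(t),\qquad\|b(X(t))-tv\|\le t^2\|v\|^2 .$$
The inequality follows from \eqref{sum}, using $\|b(g^{-1})+b(g)\|\le|g|^2$ when $t<0$. Hence $(X(c/n))$ represents $cv$ for every real $c$. Thus $T$ contains all such limits $v$ and is a linear subspace of $E$. Its unit sphere lies in $S$, so $T$ has finite dimension.

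For small $v\in T$, represented by $(g_n)$, put $\exp v:=\lim g_n^n$. By \eqref{pow} this does not depend on the sequence, and $d(\exp v,\exp w)\le2\|v-w\|$. Taking $\lambda_n=n$ above, we find $\exp tv=\lim X(t/n)^n=X(t)$. So $t\mapsto\exp tv$ is a local one-parameter group, and
\begin{equation}\label{exp}
|\exp v|\le\|v\|,\qquad\|b(\exp v)-v\|\le\|v\|^2 .
\end{equation}

\smallskip\noindent
\emph{The derivative of $\exp$.} For small $y$, and $(g_n)$ representing $v$, let $\Ad(y)v$ be the vector represented by $(yg_ny^{-1})$. By \eqref{conj} it is well defined, and $\|\Ad(y)v-v\|\le3|y|\,\|v\|$. Being additive and bounded, $\Ad(y)$ is linear. The definitions give, for small arguments,
$$\Ad(yy')=\Ad(y)\Ad(y'),\qquad y(\exp v)y^{-1}=\exp(\Ad(y)v).$$
It follows that $\Ad$ is Lipschitz near $1$. The continuous local one-parameter group $\Ad(\exp tv)$ in $\mathrm{GL}(T)$ has the form $e^{t\ad v}$ for some operator $\ad v$. By the Lipschitz property, $\ad v=\lim n(\Ad(g_n)-I)$ for every $(g_n)$ representing $v$. So $\ad$ too is additive and bounded, hence linear, and
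$$F(v):=\int_0^1e^{-t\ad v}\,dt$$
is analytic in $v$, with $F(0)=I$.

For small $v,z\in T$, use \eqref{pow} with $g=\exp(v/n)$ and $h=g\exp(z/n)$. The left side tends to $\exp(-v)\exp(v+z)$, and $u_k=\exp(e^{-(k/n)\ad v}z/n)$. By \eqref{exp}, $\sum b(u_k)$ differs by $O(1/n)$ from a Riemann sum for $F(v)z$. Since $\sum|u_k|\le2\|z\|$, we conclude from \eqref{sum} that
\begin{equation}\label{dexp}
\big\|b\big(\exp(-v)\exp(v+z)\big)-F(v)z\big\|\le4\|z\|^2 .
\end{equation}
In particular $\exp$ is injective on a small closed ball $D$ about $0$ in $T$, and so maps $D$ homeomorphically onto its image.

\smallskip\noindent
\emph{The product is analytic.} For small $v,w$, solve
$$z'(t)=F(z(t))^{-1}w,\qquad z(0)=v$$
on $[0,1]$. Then $v*w:=z(1)$ is analytic in $(v,w)$. Put $\gamma(t):=\exp z(t)$. By \eqref{dexp}, $b(\gamma(t)^{-1}\gamma(t+s))=sw+O(s^2)$, so by \eqref{exp},
$$d\big(\gamma(t+s),\,\gamma(t)\exp sw\big)=O(s^2).$$
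Translating on the right by $\exp(-(t+s)w)$, we see that $t\mapsto b(\gamma(t)\exp(-tw))$ has derivative zero. It is therefore constant, and
$$\exp v\,\exp w=\exp(v*w).$$

\smallskip\noindent
\emph{The set $\exp D$ is a neighborhood.} We argue as in the closed subgroup theorem. Suppose $x_n\to1$ with $x_n\notin\exp D$, and choose $v_n\in D$ with $\exp v_n$ nearest to $x_n$. Then $v_n\to0$, and $g_n:=\exp(-v_n)x_n$ satisfies $0<|g_n|\le|x_n|$. The vector $w:=\lim b(g_n)/|g_n|$ lies in $T$. For large $n$ the point $\exp v_n\exp(|g_n|w)$ belongs to $\exp D$, and its distance from $x_n$ is
$$d\big(\exp(|g_n|w),\,g_n\big)\le|g_n|^2+\big\|\,|g_n|w-b(g_n)\big\|.$$
This is less than $|g_n|$ for all $n$ in a set of the ultrafilter, contrary to the choice of $v_n$.

So $\exp$ gives a chart at $1$ in which the product is $v*w$ and inversion is $v\mapsto-v$. Both are analytic, and the theorem follows.
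\end{proof}

\section{Proof of the Theorem}

\noindent
Let $G$ again be any locally compact local group, and take $\NN$ from Corollary~\ref{normal}. By Theorem~\ref{nss}, each $G/N$ with $N\in\NN$ has a finite-dimensional Lie algebra $\fg_N$. For $M\subseteq N$ in $\NN$, the open local homomorphism $G/M\to G/N$ induces a surjection $\fg_M\to\fg_N$ whose kernel is the Lie algebra of $N/M$. Conjugation gives a continuous action of the compact group $N$ on $\fg_M$. These actions respect the surjections, and the action on $\fg_N$ is trivial.

Put $\fg:=\varprojlim\fg_M$. Recall that the limit of a directed system of finite-dimensional vector spaces and surjections maps onto each of its terms, as one sees by dualizing and extending linear functionals.

\begin{prop}\label{split}
For some $N\in\NN$, the projection $\fg\to\fg_N$ has a right inverse that is a Lie algebra homomorphism and whose values are fixed by $N$.
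\end{prop}

\begin{proof}
First let $N\in\NN$ be arbitrary. Let $\fn$ be the kernel of $\fg\to\fg_N$, let $\fc\subseteq\fg$ be the subalgebra fixed by $N$, and let $\fz$ be the center of $\fg$. Averaging over $N$ shows that the fixed subspaces of the $\fg_M$, for $M\subseteq N$, map onto one another. So $\fc$ maps onto $\fg_N$. Differentiating the action of each $N/M$ shows that $\fn$ commutes with $\fc$. Thus
$$\fg=\fc+\fn,\qquad\fc\cap\fn\subseteq\fz,\qquad[\fg,\fg]=[\fc,\fc]+[\fn,\fn].$$
The central subspace $\fc\cap\fn$ has finite codimension in $\fc$, so $[\fc,\fc]$ has finite dimension. Suppose $X+Y\in\fz$ with $X\in[\fc,\fc]$ and $Y\in[\fn,\fn]$. Then $Y$ commutes with $\fn$. Its image in the Lie algebra of each compact group $N/M$ lies in both the center and the derived algebra, so $Y=0$. Hence $\fz\cap[\fg,\fg]$ has finite dimension.

This space does not depend on $N$, and the kernels $\fn$ form a directed family with intersection $0$. So we can now choose $N$ with $\fz\cap[\fg,\fg]\cap\fn=0$. Then $[\fc,\fc]\cap\fn=0$. Take a linear complement of $\fc\cap\fn$ in $\fc$ that contains $[\fc,\fc]$. It is a subalgebra, it is fixed by $N$, and it maps isomorphically onto $\fg_N$.
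\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $N$ as in Proposition~\ref{split}, and a Lie group $L$ locally isomorphic to $G/N$. Let $B\subseteq L$ be a small open ball about $1$ in exponential coordinates, and restrict $G$ to the preimage of $B$. We then have a continuous open surjection $p\colon G\to B$ whose fibers are the cosets of $N$. A product $gh$ exists in $G$ exactly when $p(g)p(h)\in B$, and in that case $p(gh)=p(g)p(h)$. Fix a connected symmetric open neighborhood $B_1$ in $L$ with $B_1B_1\subseteq B$.

Let $M\in\NN$ with $M\subseteq N$. Every point of $B$ has roots arbitrarily near $1$ along a ray, and $p$ is open. So every element of $G$ has the form $g^ka$ with $a\in N$ and $g$ in a neighborhood normalizing $M$. Hence all of $G$ normalizes $M$, and we may form $G/M$ from all of $G$. We also write $p$ for the induced map $G/M\to B$.

The homomorphism $\fg_N\to\fg\to\fg_M$ integrates to a continuous local homomorphism $\sigma$ from a neighborhood in $L$ to $G/M$, with $p\sigma=\mathrm{id}$. This neighborhood depends on $M$, so we extend $\sigma$ to $B$ by monodromy. Call a map $\tau$ from an open subset of $L$ to $G/M$ \emph{horizontal} if for each $x$ in its domain,
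$$\tau(xu)=\tau(x)\sigma(u)\quad\text{for all $u$ sufficiently near $1$.}$$
Horizontal maps are continuous. Two of them on a connected domain that agree at one point are equal, because the set where they agree is open and closed.

For $x\in B$ and a small open neighborhood $W$ in $L$, the sets $g\sigma(W)$ with $g\in G/M$ and $p(g)=x$ partition $p^{-1}(xW)$, and each maps bijectively onto $xW$. As $\sigma$ is a local homomorphism, all these sets form a base of a second topology on $G/M$, in which $p$ is a covering map. Since $B$ is a ball, this covering has a section $\tau_M\colon B\to G/M$ with $\tau_M(1)=1$, and this section is horizontal. Uniqueness of horizontal maps now gives three facts.
\begin{enumerate}
\item $\tau_M(xy)=\tau_M(x)\tau_M(y)$ for $x,y\in B_1$, since both sides are horizontal in $y$.
\item $a\tau_M(x)a^{-1}=\tau_M(x)$ for $a\in N$, since $a\sigma a^{-1}$ and $\sigma$ have the same derivative and so agree near $1$.
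\item For $M'\subseteq M$ in $\NN$, the map $\tau_{M'}$ projects to $\tau_M$, since the same is true of the germs $\sigma$.
\end{enumerate}

By (3), for each $x\in B$ the compact cosets $\tau_M(x)$ form a directed family. They meet in a single point $\tau(x)\in G$, because $\bigcap M=\{1\}$. An open set containing $\tau(x)$ contains one of these cosets $\tau_M(x)$, and with it all nearby cosets of $M$. So $\tau\colon B\to G$ is continuous. It is a section of $p$, it is multiplicative on $B_1$ by (1), and its values commute with $N$ by (2). The map
$$N\times B_1\to p^{-1}(B_1),\qquad(a,x)\mapsto a\,\tau(x),$$
has the continuous inverse $g\mapsto\big(g\,\tau(p(g))^{-1},\,p(g)\big)$. In both $(N\times L)|(N\times B_1)$ and $G|p^{-1}(B_1)$, elements lying over $x$ and $y$ have a product exactly when $xy\in B_1$, and our map preserves these products. It is therefore an isomorphism between the two restrictions.
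\end{proof}

\end{document}
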